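\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\TJF}{\mathrm{TJF}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEll}{\mathcal{E}ll_{\bT}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
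\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Cell Decomposition of Topological Jacobi Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid integrally and for all $m\ge1$ at once, that the spectrum $\TJF_m$ of topological Jacobi forms is equivalent to $\TMF\otimes P_m$, where $P_m$ is a stunted projective space with one cell removed. The ingredients are Riemann--Roch in degree one and the invariance of the circle transfer under normalized units of $\TMF^0(\CP^\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

Topological modular forms are the functions on Lurie's moduli stack $\cM$ of oriented elliptic curves \cite{Lurie}. Gepner and Meier \cite{GM} refined $\TMF$ to a theory that is equivariant for the circle $\bT$ and takes values in sheaves on the universal curve $p\colon\cE\to\cM$. In this theory the spheres of multiples of the standard representation correspond to multiples of the zero section $e$. The resulting spectra
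\[
\TJF_m\coloneqq\Gamma\bigl(\cE,\cO_\cE(me)\bigr)
\]
are the \emph{topological Jacobi forms} of \cite{BM} and \cite{Tom}.

Their basic structure theorem says that $\TJF_m$ is the tensor product of $\TMF$ with an explicit finite complex. It appears in Bauer--Meier \cite[Theorem 1.7]{BM} and in Tominaga \cite[Theorem 1.1]{Tom}, and is applied in \cite{LY}, \cite{LTY} and \cite{BY}. Both proofs use the splitting $\TJF_0\simeq\TMF\oplus\Sigma\TMF$ of \cite[Theorem 10.1]{GM} to present $\TJF_m$ as the cofiber of a map
\begin{equation}\label{eq:intro}
\TMF\otimes\Sigma\CP^{m-1}_+\longrightarrow\TMF\oplus\Sigma\TMF .
\end{equation}
The difficulty is to compare this map with one defined over the sphere spectrum. Bauer and Meier determine its second coordinate by a duality argument. Tominaga obtains the map from Grothendieck duality for spectral elliptic curves, finds the first attaching map in a cobar complex, and continues by induction on the cells.

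Our observation is that the second coordinate need not be determined. It is a unit of $\TMF^0(\CP^\infty)$, and any such unit can be removed by a change of coordinates that leaves the first coordinate alone. As a result, the proof needs no duality theorem for $\cE$ or for equivariant $\TMF$, no induction, and no knowledge of $\pi_*\TMF$. The splitting of $\TJF_0$ is not assumed, but comes out along the way.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $m\ge1$, and let $P_m$ be the spectrum $\Sigma^2\CP^{m-1}_{-1}$ with its $2$-cell removed (Definition \ref{def:P}). There are equivalences of $\TMF$-modules
\[
\TJF_m\simeq\TMF\otimes P_m ,
\]
compatible with the maps $\TJF_m\to\TJF_{m+1}$ and $P_m\to P_{m+1}$. Thus $\TJF_m$ is built from one $\TMF$-cell of dimension $2d$ for each $0\le d\le m$ with $d\neq1$.
\end{thm}

The statement in \cite{Tom} adds that the attaching maps are detected by $\eta$, $\nu$ and $2\nu$. We understand this, as in the table in \cite[Section 4]{Tom}, to describe the attaching maps between cells at most four dimensions apart. Proposition \ref{prop:attach} determines these for every $m$. We do not revisit the spectral sequence computations of \cite{Tom}, which take Theorem \ref{thm:main} as input.

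\subsection{Outline of the argument}
There are three steps.
\begin{enumerate}
\item \textbf{Free spectra.} On free $\bT$-spectra, equivariant $\TMF$ is the Borel theory. This produces the map \eqref{eq:intro} and shows that its first coordinate is the transfer.
\item \textbf{Riemann--Roch.} A function on an elliptic curve with at most one simple pole is constant. Hence the second coordinate is a class $u\in\TMF^0(\CP^\infty)$ that restricts to $1$ at a point.
\item \textbf{Absorbing the unit.} Cap product with $u$ is an automorphism of the source of \eqref{eq:intro}. It fixes the transfer and turns the collapse map into $u$.
\end{enumerate}
The first two steps are versions of arguments in \cite{GM} and \cite{BM}. The third, Lemma \ref{lem:unit}, is a form of the classical projection formula for transfers. Its use here is, to our knowledge, the new point.

\subsection{Organization of the paper}
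Section \ref{sec:prelim} states what we use about equivariant $\TMF$ and proves two lemmas for the first two steps. Theorem \ref{thm:main} is proved in Section \ref{sec:cells}. Section \ref{sec:attach} concerns only the finite complexes $P_m$.

\subsection{Conventions}
\begin{enumerate}
\item We work with $\infty$-categories, and nothing is localized unless we say so. We omit $\Sigma^\infty$ from the notation, and use the same name for a map of spectra and for its tensor product with $\TMF$.
\item $\Sp_\bT^{\fin}$ consists of the compact genuine $\bT$-spectra, and $D$ is Spanier--Whitehead duality. We write $\rho$ for the standard complex representation of $\bT$ and $S(m\rho)$ for the unit sphere in $m\rho$.
\item A $\bT$-spectrum is \emph{finite free} if it lies in the stable subcategory generated by $\bT_+$. Examples are $S(m\rho)_+$ and $D\bT_+\simeq\Sigma^{-1}\bT_+$. By the second example, $D$ preserves this subcategory.
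\item $L$ is the line bundle on $\CP^n$ associated with $\rho$, and $\CP^b_a$ is the Thom spectrum of $aL$ over $\CP^{b-a}$. For $a\ge1$ it is $\CP^b/\CP^{a-1}$.
\item $\eta\in\pi_1\bS$ and $\nu\in\pi_3\bS\cong\bZ/24$ are the Hopf classes, so that $\eta^3=12\nu$.
\end{enumerate}

\section{Preliminary}\label{sec:prelim}

From \cite{GM} we take only the construction of the equivariant theory.

\begin{thm}[{\cite[Section 6, Theorem 8.1, Proposition 9.2]{GM}}]\label{thm:GM}
There is an exact symmetric monoidal functor $\cEll\colon(\Sp_\bT^{\fin})^{\mathrm{op}}\to\QCoh(\cE)$ such that
\begin{enumerate}
\item the map $\bT_+\to S^0$ is sent to the restriction $\cO_\cE\to e_*\cO_\cM$, and
\item translation on $\bT_+$ induces the trivial $\bT$-action on the $\TMF$-module $\Gamma(\cE,\cEll(\bT_+))\simeq\TMF$.
\end{enumerate}
\end{thm}

Both properties are visible in the construction. For a finite $\bT$-space $Y$, the sheaf $\cEll(Y_+)$ is the pushforward of the structure sheaf along $\Ell([Y/\bT])\to\Ell([*/\bT])=\cE$. Here $\Ell$ is a functor from orbispaces to sheaves over $\cM$ with $\Ell(*)=\cM$. The global sections therefore depend only on the orbispace $[Y/\bT]$, which is a point when $Y=\bT$.

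By definition, $\cO_\cE(-e)$ is the fiber of $\cO_\cE\to e_*\cO_\cM$, and $\cO_\cE(me)$ is its $(-m)$-th tensor power. The cofiber sequence $\bT_+\to S^0\to S^\rho$ gives $\cEll(S^\rho)\simeq\cO_\cE(-e)$. So the exact covariant functor
\[
F\colon\Sp_\bT^{\fin}\to\Mod_\TMF,\qquad F(X)\coloneqq\Gamma\bigl(\cE,\cEll(DX)\bigr),
\]
sends $S^0\to S^\rho\to S^{2\rho}\to\cdots$ to $\TJF_0\to\TJF_1\to\TJF_2\to\cdots$.

\begin{lem}\label{lem:free}
For finite free $X$, there is a natural equivalence $F(X)\simeq\TMF\otimes\Sigma X_{h\bT}$.
\end{lem}

\begin{proof}
The endomorphism ring of $\bT_+$ is the group ring $\bS[\bT]$, so finite free $\bT$-spectra are the same as finite $\bS[\bT]$-modules. An exact functor on them is thus determined by its value on $\bT_+$ together with the $\bT$-action on that value. For both of the functors
\[
Y\mapsto\Gamma(\cE,\cEll(Y))\qquad\text{and}\qquad Y\mapsto\TMF\otimes D(Y_{h\bT}),
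\]
the value is $\TMF$ with the trivial action. They are therefore naturally equivalent. Now take $Y=DX$. We have $D((DX)_{h\bT})\simeq X^{h\bT}$, and the norm map $\Sigma X_{h\bT}\to X^{h\bT}$ is an equivalence for finite free $X$ \cite[Section I.4]{NS}.
\end{proof}

Let $\iota\colon\TMF\to\TJF_0$ be pullback along $p$.

\begin{lem}\label{lem:RR}
The composite $\TMF\xrightarrow{\iota}\TJF_0\to\TJF_1$ is an equivalence.
\end{lem}

\begin{proof}
The composite is the limit, over \'etale maps $\Spec R\to\cM$, of the maps $R\to\Gamma(C,\cO_C(e))$, where $C=\cE\times_\cM\Spec R$. Let $C_0$ be the underlying elliptic curve over $\pi_0R$. Since $C$ is flat over $R$, we have $\pi_*\cO_C=\cO_{C_0}\otimes_{\pi_0R}\pi_*R$. Restriction to $e$ is surjective on homotopy sheaves, so $\pi_*\cO_C(-e)=\cO_{C_0}(-e)\otimes_{\pi_0R}\pi_*R$. In particular $\cO_C(-e)$ is locally free of rank one, and $\cO_C\to\cO_C(e)$ induces the usual inclusion $\cO_{C_0}\subset\cO_{C_0}(e)$ tensored with $\pi_*R$.

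By Riemann--Roch, $H^0(C_0,\cO_{C_0}(e))$ is free over $\pi_0R$ on the constant function $1$, and the higher cohomology vanishes \cite[Section 2.2]{KM}. Each $\pi_nR$ is zero or invertible over $\pi_0R$. The \v{C}ech spectral sequence of a finite affine cover of $C$ is therefore concentrated on the zero line, and shows that $R\to\Gamma(C,\cO_C(e))$ is an equivalence.
\end{proof}

\section{\texorpdfstring{The Transfer and the Cell Structure of $\TJF$}{The Transfer and the Cell Structure of TJF}}\label{sec:cells}

\begin{defn}\label{def:P}
For $1\le m\le\infty$, consider the composite
\begin{equation}\label{eq:t}
S(m\rho)_+\longrightarrow S^0\longrightarrow D\bT_+\simeq\Sigma^{-1}\bT_+ ,
\end{equation}
whose second map is dual to $\bT_+\to S^0$. Applying $\Sigma(-)_{h\bT}$ gives the circle transfer $\tr\colon\Sigma\CP^{m-1}_+\to S^0$. With $q\colon\CP^{m-1}_+\to S^0$ the collapse map, put
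\[
P_m\coloneqq\cofib\bigl((\tr,\Sigma q)\colon\Sigma\CP^{m-1}_+\to S^0\oplus S^1\bigr).
\]
\end{defn}

\begin{rem}\label{rem:P}
This is the complex used in \cite{Tom}. Since $q$ is an equivalence on $\CP^0_+$, we have
\[
P_1\simeq S^0,\qquad P_m/P_j\simeq\Sigma^2\CP^{m-1}_j\quad(1\le j<m).
\]
So $P_m$ has one cell in each of the dimensions $0,4,6,\dots,2m$.

As $D\bT_+\simeq S^0/S^{-\rho}$, the cofiber of \eqref{eq:t} is $S^{m\rho}/S^{-\rho}\simeq\Sigma S((m+1)\rho)_+\otimes S^{-\rho}$. This recovers the classical equivalence $\cofib(\tr)\simeq\Sigma^2\CP^{m-1}_{-1}$ of \cite{Miller}. Forgetting the coordinate $S^1$ then gives a cofiber sequence
\[
P_m\longrightarrow\Sigma^2\CP^{m-1}_{-1}\longrightarrow S^2 ,
\]
which is the sense in which the $2$-cell has been removed.
\end{rem}

The next lemma says that $q$ may be replaced by any map that agrees with it on the bottom cell.

\begin{lem}\label{lem:unit}
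Let $R$ be an $\mathbb{E}_\infty$-ring. Let $u\colon R\otimes\CP^\infty_+\to R$ be an $R$-module map whose restriction to $R\otimes\CP^0_+=R$ is homotopic to the identity. Then the sequence of $R$-modules
\[
R\otimes\CP^0_+\to R\otimes\CP^1_+\to R\otimes\CP^2_+\to\cdots
\]
has an automorphism $\theta$ such that, on the colimit,
\[
q\circ\theta\simeq u\qquad\text{and}\qquad{\tr}\circ\Sigma\theta\simeq\tr .
\]
\end{lem}

\begin{proof}
Give $R$ the trivial $\bT$-action, so that $R_{h\bT}=R\otimes\CP^\infty_+$. Taking homotopy orbits is left adjoint to imposing the trivial action, and the counit at $R$ is $q$. Hence $u\simeq q\circ v_{h\bT}$ for a map $v\colon R\to R$ in $\Fun(B\bT,\Mod_R)$. The underlying map of $v$ is the restriction of $u$ to the bottom cell, namely the identity. So $v$ is an equivalence, and
\[
\theta_X\coloneqq(v\otimes\mathrm{id}_X)_{h\bT}
\]
is an automorphism of $(R\otimes X)_{h\bT}\simeq R\otimes X_{h\bT}$, natural in the $\bT$-spectrum $X$.

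Taking $X=S(m\rho)_+$ for all $m$ defines $\theta$. On the colimit it is $v_{h\bT}$, because $S(\infty\rho)$ is contractible. This gives the first identity. For any $N\in\Fun(B\bT,\Mod_R)$, the module $(N\otimes\bT_+)_{h\bT}$ is naturally the underlying module of $N$. Thus $\theta_{\bT_+}$ is the underlying map of $v$, and so $\theta_{\Sigma^{-1}\bT_+}$ is homotopic to the identity. Naturality with respect to \eqref{eq:t} for $m=\infty$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $F$ to the cofiber sequences $S(m\rho)_+\to S^0\to S^{m\rho}$. By Lemma \ref{lem:free}, we obtain cofiber sequences
\[
\TMF\otimes\Sigma\CP^{m-1}_+\xrightarrow{\ \tau_m\ }\TJF_0\longrightarrow\TJF_m ,
\]
compatible as $m$ varies. Let $\tau\colon\TMF\otimes\Sigma\CP^\infty_+\to\TJF_0$ be the colimit of the $\tau_m$. We use two coordinates on its target:
\[
r\colon\TJF_0=F(S^0)\to F(D\bT_+)\simeq\TMF,\qquad s\colon\TJF_0\to\cofib(\iota).
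\]
The equivalence in the definition of $r$ is that of Lemma \ref{lem:free}. By Theorem \ref{thm:GM}(1), the map $F(S^0)\to F(D\bT_+)$ is restriction along $e$. Since $e$ is a section of $p$, the composite $r\iota$ is an equivalence. Hence $(r,s)\colon\TJF_0\to\TMF\oplus\cofib(\iota)$ is an equivalence.

The diagram $S(\rho)_+\to S(2\rho)_+\to\cdots\to D\bT_+$ given by \eqref{eq:t} consists of finite free spectra. Applying the natural equivalence of Lemma \ref{lem:free} to the whole diagram gives $r\tau\simeq\tr$.

Next, the cofiber of $s\tau_1\colon\Sigma\TMF\to\cofib(\iota)$ is obtained from $\TJF_0$ by coning off both $\iota$ and $\tau_1$. Coning off $\tau_1$ first identifies it with $\cofib(\TMF\to\TJF_1)$, which is zero by Lemma \ref{lem:RR}. So $s\tau_1$ is an equivalence, and we use it to identify $\cofib(\iota)$ with $\Sigma\TMF$. Then $s\tau\simeq\Sigma u$ for a map $u\colon\TMF\otimes\CP^\infty_+\to\TMF$ that is the identity on the bottom cell.

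Lemma \ref{lem:unit} now gives
\[
(r,s)\circ\tau\simeq(\tr,\Sigma u)\simeq(\tr,\Sigma q)\circ\Sigma\theta .
\]
Restricting this one homotopy to the finite stages yields commutative squares
\[
\xymatrix@C=4em{
\TMF\otimes\Sigma\CP^{m-1}_+\ar[r]^-{\tau_m}\ar[d]_{\Sigma\theta}^{\simeq}&\TJF_0\ar[d]^{(r,s)}_{\simeq}\\
\TMF\otimes\Sigma\CP^{m-1}_+\ar[r]^-{(\tr,\Sigma q)}&\TMF\oplus\Sigma\TMF
}
\]
that are compatible as $m$ varies. The cofibers of the rows are $\TJF_m$ and $\TMF\otimes P_m$. The list of cells is in Remark \ref{rem:P}.
\end{proof}

\begin{rem}
Lemma \ref{lem:RR} was proved locally on $\cM$, and the other steps are formal. The same proof, with $p_*$ in place of $\Gamma(\cE,-)$ and $\QCoh(\cM)$ in place of $\Mod_\TMF$, therefore gives an equivalence of sheaves $p_*\cO_\cE(me)\simeq\cO_\cM\otimes P_m$.
\end{rem}

\section{Attaching Maps}\label{sec:attach}

By Theorem \ref{thm:main}, the attaching maps of $\TJF_m$ are induced from those of $P_m$. The corresponding facts about projective spaces are classical (see \cite{Mosher}), and we include a derivation for completeness.

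\begin{prop}\label{prop:attach}
The complexes $P_m$ have the following subquotients.
\begin{enumerate}
\item $P_2\simeq S^0\cup_\alpha e^4$, where $\alpha\equiv\nu$ modulo $12\nu$. Thus $\alpha$ generates $\pi_3\bS$, and $P_2\simeq C\nu$ after localizing at any prime.
\item For even $d\ge4$,
\[
P_d/P_{d-3}\simeq\Sigma^{2d-4}\cofib\Bigl(\bigl(\eta,\tfrac d2\nu\bigr)\colon S^1\oplus S^3\to S^0\Bigr).
\]
\item For odd $d\ge5$,
\[
P_d/P_{d-3}\simeq\Sigma^{2d-4}\cofib\Bigl(\bigl(\tfrac{d-3}2\nu,\eta\bigr)\colon S^3\to S^0\oplus S^2\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $k\in\bZ$ put $T_k=\Sigma^{-2k}\CP^{k+2}_k$. This is a Thom spectrum over $\CP^2$, with cells in dimensions $0$, $2$ and $4$. We ignore signs, since they can be removed by reorienting cells.

Suppose first that $k=2j$. The quaternionic line bundle $L\oplus\overline L$ on $\CP^2$ has second Chern class a generator. It is therefore pulled back from the Hopf bundle $V$ along a map $\CP^2\to\HP^1=S^4$ of degree $\pm1$. As a real bundle it is $2L$, so we obtain a map of Thom spectra
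\[
T_{2j}\longrightarrow (S^4)^{j(V-4)}\simeq S^0\cup_{j\nu}e^4
\]
that is an isomorphism on $H_0$ and $H_4$. Here we used that the $J$-homomorphism is additive and takes $V-4$ to $\nu$. On $2$-skeleta this map is a retraction onto the bottom cell. It splits the $2$-skeleton of $T_{2j}$ as $S^0\oplus S^2$, in such a way that the top cell is attached to $S^0$ by $j\nu$. The component on $S^2$ is $\eta$, because $\mathrm{Sq}^2(Ux)=(k+1)Ux^2\ne0$, where $U$ is the Thom class and $x=c_1(L)$ modulo $2$. Hence
\[
T_k\simeq\cofib\bigl((\tfrac k2\nu,\eta)\colon S^3\to S^0\oplus S^2\bigr)\qquad(k\text{ even}).
\]
The real tangent bundle of $\CP^2$ is stably $3L-2$, so Atiyah duality \cite{Atiyah} gives $T_k\simeq\Sigma^4DT_{-k-3}$. Dualizing the even case, we find
\[
T_k\simeq\cofib\bigl((\eta,\tfrac{k+3}2\nu)\colon S^1\oplus S^3\to S^0\bigr)\qquad(k\text{ odd}).
\]
By Remark \ref{rem:P}, $P_d/P_{d-3}\simeq\Sigma^{2d-4}T_{d-3}$ for $d\ge4$, which proves (2) and (3).

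The same remark gives a map $P_2\to T_{-1}$ that is an isomorphism on $H_0$ and $H_4$. So $\alpha$ and $\nu$ have the same image in $\pi_3$ of the $2$-skeleton $C\eta$ of $T_{-1}$. The kernel of $\pi_3\bS\to\pi_3C\eta$ is generated by $\eta^3=12\nu$, which proves (1).
\end{proof}

\begin{rem}
Localize at $2$, as in \cite{Tom}. The $4$-cell of $\TJF_m$ is then attached to the $0$-cell by $\nu$, and the $6$-cell and $8$-cell are attached to the $4$-cell by $\eta$ and $2\nu$. In general, up to a unit and modulo $\eta^3=4\nu$, every nonzero component in Proposition \ref{prop:attach} is $\eta$, $\nu$ or $2\nu$. The coefficients of $\nu$ agree modulo $4$ with those found from the cobar complex in \cite[Section 4]{Tom}.
\end{rem}

\end{document}
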